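\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,bm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bdim}{\dim_{u,v}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Half}{Half}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The $(1,2)$-bosonic-fermionic coinvariant ring of a finite Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

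\begin{abstract}
Let $R_W^{(1,2)}$ be the coinvariant ring of a finite Coxeter group $W$ of rank $r$ in one set of commuting and two sets of anticommuting variables. Lentfer (2024) asked for which $W$ its dimension is $2^r|W|$. We answer this question completely. The dimension is always at least $2^r|W|$, and equality holds if and only if every irreducible factor of $W$ has type $A_n$, $B_n$, $H_3$, or $I_2(m)$. In particular, the formula fails in type $D_n$ for every $n\geq4$, and in types $E_6$, $E_7$, and $E_8$. The main step is to show that an excess in dimension passes from any parabolic subgroup to the whole group. For the irreducible groups where equality holds, we express the trigraded Hilbert series by a single Motzkin path formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classical coinvariant ring of a finite Coxeter group $W$, of rank $r$ and with degrees $d_1\leq\cdots\leq d_r$, has dimension $|W|$ and Hilbert series $[d_1]_q\cdots[d_r]_q$. It is the case $(k,j)=(1,0)$ of the following construction. Let $W$ act diagonally on $k$ sets of commuting (bosonic) and $j$ sets of anticommuting (fermionic) variables, each set being a copy of the reflection representation. Then $R_W^{(k,j)}$ is the quotient of the algebra they generate by the ideal generated by the invariants of positive degree.

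We first recall what happens with two sets of variables. Haiman \cite{Haiman2002} proved that $\dim R_W^{(2,0)}=(d_r+1)^r$ in type $A$. This number is a lower bound for every irreducible $W$ by work of Gordon \cite{Gordon}, but it is too small in types $B_4$ and $D_4$ \cite{Haiman1994}. Kim and Rhoades \cite{KR} determined $R_W^{(0,2)}$ in all types. The dimension of $R_W^{(1,1)}$ is the number of faces of the Coxeter complex in type $A$, by Rhoades and Wilson \cite{RW}, and in type $B$, by Bhattacharya \cite{Bha}. Computer calculation shows that it is larger in type $F_4$ (see \cite{RW,MRW}).

This paper concerns $R_W^{(1,2)}$. For the symmetric group $\mathfrak S_n$, Zabrocki \cite{Zab} conjectured the dimension $2^{n-1}n!$. Lentfer \cite{Len24} proposed monomial bases in types $A$ and $B$, built from Motzkin paths, and proved that they have $2^{n-1}n!$ and $4^nn!$ elements. Both numbers equal $2^r|W|$, and he asked which finite Coxeter groups have this dimension \cite[Section 9]{Len24}. Since then, the dihedral groups have been treated in \cite{LenDih}, and Ercan \cite[Theorem 11.1]{Ercan} has obtained a basis and the Hilbert series in type $A$.

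Our main result answers the question. An irreducible Coxeter group is called \emph{coincidental} if its degrees form an arithmetic progression $d_i=2+(i-1)a$. These are the groups of types $A_n$, $B_n$, $H_3$, and $I_2(m)$, with $a=1$, $2$, $4$, and $m-2$, respectively.

\begin{theorem}\label{thm:main}
For every finite Coxeter group $W$ of rank $r$,
\[\dim R_W^{(1,2)}\geq 2^r|W|.\]
Equality holds if and only if every irreducible factor of $W$ is coincidental.
\end{theorem}

The proof uses no computer calculation. To reach $D_n$ and $E_n$, we compare $W$ with its parabolic subgroups. Let $q,u,v$ record the degrees in the three sets of variables, and put
\[\Eul_W=\sum_{w\in W}(1+u)^{r-\des(w)}(1+v)^{\des(w)},\qquad
\Exc_W=\Hilb(R_W^{(1,2)};1;u,v)-\Eul_W.\]
At $u=v=1$, the \emph{excess} $\Exc_W$ is $\dim R_W^{(1,2)}-2^r|W|$. All inequalities between polynomials are meant coefficientwise.

\begin{theorem}\label{thm:parabolic}
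If $W'$ is a parabolic subgroup of $W$ of rank $r'$, then
\[\Exc_W\geq(1+v)^{r-r'}\Exc_{W'}\geq0.\]
\end{theorem}

Every irreducible group that is not coincidental has a parabolic subgroup of type $D_4$, $F_4$, or $H_4$, and in Section~\ref{sec:rank4} we find a nonzero excess in each of these three types. For $D_4$, the excess we find involves both fermionic sets.

For the other direction, we compute the whole Hilbert series. The polynomial $\cM_{r,a}$ below is a weighted count of Motzkin paths (Definition~\ref{def:paths}), which for $a=1,2$ is the series predicted in \cite{Len24}.

\begin{theorem}\label{thm:hilbert}
If $W$ is coincidental with degrees $d_i=2+(i-1)a$, then $\Hilb(R_W^{(1,2)};q;u,v)=\cM_{r,a}$.
\end{theorem}

Our proof of Theorem~\ref{thm:hilbert} includes the previously known cases mentioned above and does not depend on them. We do not determine the exact dimension for the groups that are not coincidental.

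Section~\ref{sec:currents} constructs linear functionals by integrating over cones of the Coxeter fan, and Section~\ref{sec:parabolic} uses them to prove Theorem~\ref{thm:parabolic}. Section~\ref{sec:coincidental} proves Theorem~\ref{thm:hilbert}. Section~\ref{sec:rank4} completes the proof of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

In this section, we fix notation and state the results that we quote.

Let $W$ act on a Euclidean space $V$ of dimension $r$ with $V^W=0$. We use orthonormal coordinates, and write $\Omega=\C[\bm x,\bm\theta,\bm\xi]$ and $R_W=R_W^{(1,2)}$. For $b\in V$, put $\theta(b)=\sum b_i\theta_i$ and $\xi(b)=\sum b_i\xi_i$. \emph{Bidegree} always refers to $(\bm\theta,\bm\xi)$, and $\bdim M=\sum_{k,\ell}\dim (M_{k,\ell})u^kv^\ell$.

A \emph{flat} $X$ is an intersection of reflecting hyperplanes. Its pointwise stabilizer $W_X$ is regarded as a reflection group on $X^\perp$, where it fixes no nonzero vector. These stabilizers are the parabolic subgroups. We write $\bm x_X$ and $\bm x_{X^\perp}$ for the coordinates along $X$ and $X^\perp$, and similarly for other sets of variables.

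A closed chamber $C$ has simple roots $\alpha_s$, for $s\in S$, which point inward and satisfy $\langle\alpha_s,\alpha_t\rangle\leq0$ for $s\neq t$. It is the cone on the dual basis $\omega_s$. For $J\subseteq S$, let $\sigma_J$ be the face spanned by the $\omega_s$ with $s\notin J$. If $z\in V$ lies on no reflecting hyperplane, put
\[N_z(C)=\{s : \langle\alpha_s,z\rangle<0\},\qquad \wt_z(C)=(1+u)^{r-|N_z(C)|}(1+v)^{|N_z(C)|}.\]
Then $N_z(C)$ is the descent set of $C$ relative to the chamber containing $z$, so $\Eul_W=\sum_C\wt_z(C)$. The coefficient of $u^k$ in $\Eul_W$ is $\sum_{|J|=k}[W:W_J]$, where $W_J$ is the standard parabolic subgroup. The part of total degree $r$ is the Eulerian polynomial of $W$.

Let $f_1,\ldots,f_r$ be basic invariants, with $f_1=\sum x_i^2$, and let $df=\sum\theta_j\partial_jf$. We use the following results.

\begin{enumerate}[(B1)]
\item (Solomon \cite{Sol}.) The algebra $\C[\bm x,\bm\theta]^W$ is generated by the $f_i$ and $df_i$. In particular, $\C[\bm\theta]^W=\C$.
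\item (Kim--Rhoades \cite{KR}.) For irreducible $W$, the ring $R_W^{(0,2)}$ vanishes in total degree greater than $r$.
\item (Springer \cite[Section 3]{Spr74}.) For irreducible $W$, the common zeros of $f_1,\ldots,f_{r-1}$ in $V\otimes\C$ meet the reflecting hyperplanes only at $0$. Indeed, they form the eigenlines of the Coxeter elements for a primitive $d_r$-th root of unity.
\item (Diagonal supersymmetry \cite{LenSusy}.) There are integers $m_\lambda\geq0$, independent of $(k,j)$, with $\Hilb(R_W^{(k,j)})=\sum_\lambda m_\lambda s_\lambda(\bm q/\bm u)$, where $s_\lambda(\bm q/\bm u)=\sum_\nu s_\nu(\bm q)s_{\lambda'/\nu'}(\bm u)$. By the cancellation property of these functions, $\Hilb(R_W;q;u,-q)=\Hilb(R_W^{(0,1)};u)=(1+u)^r$.
\item (Garland \cite{Gar}; see \cite[Section 1]{CP}.) Let $e,f,H$ be the standard basis of $\mathfrak{sl}_2$. Let $\phi\neq0$ be a vector in an $\mathfrak{sl}_2[s]$-module that is locally finite over $\mathfrak{sl}_2$. Suppose that $(e\otimes s^k)\phi=0$ for all $k\geq0$ and that $H\phi=h\phi$. Then $t^h\exp\bigl(-\sum_{k\geq1}(H\otimes s^k)t^{-k}/k\bigr)\phi$ is a polynomial in $t$.
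\end{enumerate}

\section{Currents on the Coxeter fan}\label{sec:currents}

Here we prove the local lower bound on which Theorem~\ref{thm:parabolic} rests.

An \emph{invariant field} is a tuple $G=(G_1,\ldots,G_r)$ of elements of $\C[\bm x,\bm\xi]$ such that $\langle G,\bm y\rangle=\sum G_iy_i$ is $W$-invariant, where $\bm y$ is a new set of commuting variables. For $z\in V$, let $I_z\subseteq\Omega$ be the ideal generated by the homogeneous invariants of positive $\theta$-degree and by the $\langle G,z\rangle$ for all invariant fields $G$.

Assume that $z$ is orthogonal to no root and to no edge of a chamber. Call a chamber $C$ \emph{positive} if $\langle z,\cdot\rangle>0$ on $C\setminus\{0\}$, and put
\[\Half_W(z)=\sum_{C\text{ positive}}\wt_z(C).\]

\begin{proposition}\label{prop:local}
We have $\bdim \Omega/I_z\geq\Half_W(z)$.
\end{proposition}

To prove this, we use a variant of Ishida's complex \cite{Ish}. Its cycles play the role of the closed supercurrents attached to tropical cycles by Lagerberg \cite{Lag}.

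Let $\Sigma$ be the set of faces of positive chambers. For $\sigma\in\Sigma$, let $D_\sigma$ be the space of linear functionals on $\C[\bm\theta,\bm\xi]$ that vanish on the ideal generated by $\theta(b)$ for $b\in\sigma$ and $\xi(b)$ for $b\in\sigma^\perp$. Give an element of $D_\sigma$ of $\theta$-degree $k$ the cohomological degree $\codim\sigma-k\geq0$. If $\tau$ is a facet of $\sigma$, let $n_{\sigma\tau}$ be its inward unit normal in the span of $\sigma$. On $D=\bigoplus_{\sigma\in\Sigma} D_\sigma$, define
\[(\partial\lambda)_\tau(F)=\sum_{\sigma}\lambda_\sigma\bigl(\xi(n_{\sigma\tau})F\bigr),\]
where the sum is over the $\sigma\in\Sigma$ having $\tau$ as a facet. The two flags from a cone down to a face of codimension two give oppositely oriented orthonormal bases of one plane, so $\partial^2=0$. Let $Z$ be the kernel of $\partial$ in cohomological degree $0$.

\begin{lemma}\label{lem:count}
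We have $\bdim Z=\Half_W(z)$.
\end{lemma}

\begin{proof}
We use the usual shelling of the Coxeter complex \cite{Bjo}. List the positive chambers by increasing distance from the chamber containing $z$. Fix one of them, $C$, and let $N=N_z(C)$.

If $s\in N$, then reflection in $\alpha_s$ increases $\langle z,\omega_s\rangle$ and fixes the other $\omega_t$, so it takes $C$ to an earlier positive chamber. If $J\cap N=\varnothing$, then $C$ is the unique closest chamber containing $\sigma_J$. Hence the faces of $C$ that lie in no earlier chamber are the $\sigma_J$ with $J\cap N=\varnothing$.

Filter $D$ by the initial segments of the list. The quotient belonging to $C$ has a basis of triples $(J,A,B)$ with $A\subseteq J\subseteq S\setminus N$ and $B\subseteq S\setminus J$. Here $(J,A,B)\in D_{\sigma_J}$ is dual to the monomial $\prod_{s\in A}\theta(\omega_s)\prod_{s\in B}\xi(\alpha_s)$. The inward normal to $\sigma_{J\cup s}$ in $\sigma_J$ is a positive multiple of $\alpha_s$ modulo $\sigma_J^\perp$. So $\partial$ sends $(J,A,B)$ to a combination, with nonzero coefficients, of the $(J\cup s,A,B\setminus s)$ for $s\in B\setminus N$.

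The sets $A$, $B\cap N$, and $U=(J\setminus A)\cup(B\setminus N)$ are preserved by $\partial$. Fixing them gives a summand whose basis is indexed by the subsets of $U$. If $U\neq\varnothing$, this summand is the cone of an isomorphism, and so is acyclic. If $U=\varnothing$, then $J=A\subseteq S\setminus N$ and $B\subseteq N$. The cohomology of the quotient therefore lies in degree $0$ and has bigraded dimension $\wt_z(C)$. The long exact sequences of the filtration give the result.
\end{proof}

For $\lambda\in Z$, define a functional on $\Omega$ by
\[\Phi_\lambda(F)=\sum_{\sigma\in\Sigma}\int_\sigma\lambda_\sigma(F(x))\,e^{-\langle z,x\rangle}\,dx,\]
using Euclidean measure on each cone. The integrals converge because the chambers are positive. For an invariant field $G$, put
\[T_GF=\sum_iG_i\,\partial_iF+\sum_{i,j}(\partial_jG_i)\,\partial_{\theta_i}(\theta_jF).\]
This operator does not depend on the choice of orthonormal coordinates.

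\begin{lemma}\label{lem:stokes}
Let $\lambda\in Z$ and $F\in\Omega$.
\begin{enumerate}[(a)]
\item If $F_0$ is a homogeneous invariant of positive $\theta$-degree, then $\Phi_\lambda(F_0F)=0$.
\item If $G$ is an invariant field, then $\Phi_\lambda(\langle G,z\rangle F)=\Phi_\lambda(T_GF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sigma$, let $X$ be its span, and use coordinates adapted to $X\oplus X^\perp$. The functional $\lambda_\sigma$ kills multiples of $\bm\theta_X$ and $\bm\xi_{X^\perp}$. It also kills every monomial not divisible by all of $\bm\theta_{X^\perp}$.

(a) Setting $\bm x_{X^\perp}$, $\bm\theta_X$, and $\bm\xi_{X^\perp}$ to zero takes $F_0$ into $\C[\bm x_X,\bm\xi_X]\otimes\C[\bm\theta_{X^\perp}]^{W_X}$. This has no part of positive $\theta$-degree, by (B1).

(b) Since $W_X$ fixes no nonzero vector of $X^\perp$, two things hold modulo $(\bm x_{X^\perp},\bm\xi_{X^\perp})$. First, $G_i\equiv0$ for $i$ along $X^\perp$. Second, $\partial_jG_i\equiv0$ for $i$ along $X$ and $j$ along $X^\perp$. By the first, the vector field $g_\sigma=(\lambda_\sigma(G_iF))_i$ on $X$ is tangent to $X$.

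Now apply $\lambda_\sigma$ to the double sum in $T_GF$. The terms with $i$ along $X^\perp$ vanish, because they do not contain $\theta_i$. For $i$ along $X$, only $j$ along $X$ can contribute, and then $\partial_{\theta_i}(\theta_jF)\equiv\delta_{ij}F$ modulo $\theta_j$. It follows that $\lambda_\sigma(T_GF)=\Div_X g_\sigma$ on $X$. By the divergence theorem,
\[\Phi_\lambda(\langle G,z\rangle F)-\Phi_\lambda(T_GF)=\sum_\tau\int_\tau\sum_\sigma\lambda_\sigma\bigl(\langle G,n_{\sigma\tau}\rangle F\bigr)e^{-\langle z,x\rangle}\,dx.\]
We show that each inner sum is zero.

Let $Y$ be the span of $\tau$, and decompose $Y^\perp=\bigoplus_m U_m$ according to the irreducible factors of $W_Y$. Each $n_{\sigma\tau}$ spans a ray of the Coxeter fan of $W_Y$, so it lies in a single $U_m$. The $U_m$ are absolutely irreducible, nontrivial, and pairwise nonisomorphic. By Schur's lemma, there are $c_m\in\C[\bm x_Y,\bm\xi_Y]$ such that, on $Y$,
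\[\langle G,n\rangle\equiv\xi(n)c_m\pmod{(\bm\xi_{Y^\perp})^2}\qquad\text{for all }n\in U_m.\]
The functional $\lambda_\sigma$ kills $(\bm\xi_{Y^\perp})^2$, because $\sigma^\perp$ has codimension one in $Y^\perp$. Finally, if $n_{\sigma\tau}\in U_m$, then $\lambda_\sigma$ has $\theta$-degree $\dim U_m-1$ along $U_m$ and $\dim U_{m'}$ along every other $U_{m'}$. So the equation $(\partial\lambda)_\tau=0$ splits into one equation for each $m$. Evaluating the $m$-th equation at $c_mF$ and summing over $m$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
A measure with exponential decay is determined by its moments, and the measures on different cones are mutually singular. Hence $\lambda\mapsto\Phi_\lambda$ is injective. If $K$ is the common kernel of the $\Phi_\lambda$, then $\bdim\Omega/K=\Half_W(z)$ by Lemma~\ref{lem:count}.

For homogeneous $G$ and $F$, the element $T_GF$ has the same bidegree as $\langle G,z\rangle F$ and smaller $x$-degree. By Lemma~\ref{lem:stokes}, every homogeneous element of $I_z$ is therefore congruent modulo $K$ to an element of the same bidegree and smaller $x$-degree. By induction on $x$-degree, any homogeneous complement to $I_z$ spans $\Omega/K$.
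\end{proof}

\section{Parabolic subgroups}\label{sec:parabolic}

We now prove Theorem~\ref{thm:parabolic}. The idea is to place $R_W$ in a family of algebras, one member of which has $R_{W'}$ as a quotient of one of its local factors.

\begin{definition}
Let $\cR_W$ be the quotient of $\Omega[\bm y]$ by the homogeneous invariants in $\Omega$ of positive $\theta$-degree and by the $\langle G,\bm y\rangle$ for all invariant fields $G$.
\end{definition}

\begin{lemma}\label{lem:family}
\begin{enumerate}[(a)]
\item We have $\cR_W/(\bm x-\bm y)=R_W$.
\item For every flat $X$, setting $\bm y_X=\bm\theta_X=0$ gives a surjection $\cR_W\to\C[\bm x_X,\bm\xi_X]\otimes\cR_{W_X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each relation of $\cR_W$ becomes an invariant of positive degree. Conversely, a nonzero homogeneous invariant $F\in\C[\bm x,\bm\xi]$ of positive degree has positive $x$-degree by (B1). It is then a scalar multiple of $\langle G,\bm x\rangle$ for the invariant field $G=(\partial_iF)_i$.

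(b) Each relation of $\cR_W$ is $W_X$-invariant, so it becomes a $\C[\bm x_X,\bm\xi_X]$-linear combination of relations of $\cR_{W_X}$.
\end{proof}

Regard each bidegree component of $\cR_W$ as a module over $\C[\bm x,\bm y]$. By (a) and the graded Nakayama lemma, it is finitely generated over $B=\C[\bm x-\bm y]$, and
\begin{equation}\label{eq:semicont}
\bdim R_W\geq\bdim\cR_W/(\bm x-\bm y-p)\qquad\text{for all }p\in V.
\end{equation}
In particular, $\cR_W$ has Krull dimension at most $r$. It therefore has finite length at each prime
\[\mathfrak p_Y=(\bm x_{Y^\perp},\bm y_Y),\qquad Y\text{ a flat}.\]
We record these lengths, for all bidegrees at once, as a polynomial $L_W(Y)$ in $u$ and $v$.

For $z\in V$, let $z^Y$ be the orthogonal projection of $z$ to $Y^\perp$. Below, \emph{generic} means outside some proper Zariski closed set.

\begin{lemma}\label{lem:length}
For generic $z\in V$ and every flat $Y$, we have $L_W(Y)\geq(1+v)^{\dim Y}\Half_{W_Y}(z^Y)$.
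\end{lemma}

\begin{proof}
Lemma~\ref{lem:family}(b) gives $L_W(Y)\geq(1+v)^{\dim Y}L_{W_Y}(0)$, so it suffices to treat $Y=0$. Grade $\cR_W$ by $x$-degree. Each graded piece is a finitely generated $\C[\bm y]$-module, and $L_W(0)$ is the sum of their ranks. Choose $d$ such that the piece of degree $d$ has rank zero. For generic $z$, the fibers at $\bm y=z$ of the pieces of degree at most $d$ have dimension equal to their rank. The fiber in degree $d$ is then zero, and hence so are all higher ones. Thus $L_W(0)=\bdim\Omega/I_z$, and Proposition~\ref{prop:local} applies.
\end{proof}

The next lemma adds descents to the nearest-point count of Drton--Klivans \cite{DK} and Klivans--Swartz \cite{KS}.

\begin{lemma}\label{lem:nearest}
For generic $z\in V$ and every flat $X$,
\[\sum_{Y\supseteq X}(1+v)^{\dim Y}\Half_{W_Y}(z^Y)=(1+v)^{\dim X}\Eul_{W_X}.\]
\end{lemma}

\begin{proof}
Replacing $(W,V,z)$ by $(W_X,X^\perp,z^X)$, we may assume that $X=0$. Given a chamber $C$, let $b$ be the point of $C$ nearest to $-z$. Suppose that $b$ lies in the relative interior of $\sigma_J$, and let $Y$ be the span of $\sigma_J$. Then $b$ is the projection of $-z$ to $Y$, and $z^Y=b+z$ is a combination of the $\alpha_s$, $s\in J$, with nonnegative coefficients. By genericity the coefficients are positive. This says exactly that the chamber $C'$ of $W_Y$ with simple roots $\alpha_s$, $s\in J$, is positive for $z^Y$.

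Conversely, take a flat $Y$ and a chamber $C'$ of $W_Y$ that is positive for $z^Y$. The projection $b$ of $-z$ to $Y$ lies in no smaller flat. So exactly one chamber $C$ contains $b$ and induces $C'$, and $b$ is its point nearest to $-z$. Thus $C\mapsto(Y,C')$ is a bijection.

For $s\in J$, we have $\langle\alpha_s,z\rangle=\langle\alpha_s,z^Y\rangle$. For $s\notin J$, we have $\langle\alpha_s,z\rangle=\langle\alpha_s,z^Y\rangle-\langle\alpha_s,b\rangle<0$, since distinct simple roots have nonpositive inner product. Hence $\wt_z(C)=(1+v)^{\dim Y}\wt_{z^Y}(C')$, and we sum over $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Write $W'=W_X$, so that $\dim X=r-r'$. Choose $p\in X$ lying only in flats that contain $X$. The fiber $\cR_W/(\bm x-\bm y-p)$ is a finite-dimensional $\C[\bm x,\bm y]$-module, so it is the direct sum of its localizations at points. We exhibit two quotients of it with disjoint supports.

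The first comes from Lemma~\ref{lem:family}. It is $\C[\bm\xi_X]\otimes R_{W_X}$, and it is supported at the point $(\bm x,\bm y)=(p,0)$.

For the second, let $\mathcal N$ be the image of $\cR_W$ in $\bigoplus_{Y\not\supseteq X}(\cR_W)_{\mathfrak p_Y}$. It is supported on the union of the subspaces $Y\times Y^\perp$ with $Y\not\supseteq X$, none of which contains $(p,0)$. The map $(x,y)\mapsto x-y$ is an isomorphism from each $Y\times Y^\perp$ to $V$. So the rank of $\mathcal N$ over $B$ is $\sum_{Y\not\supseteq X}L_W(Y)$, and the fiber $\mathcal N/(\bm x-\bm y-p)$ has at least this dimension.

Combining this with \eqref{eq:semicont}, Lemma~\ref{lem:length}, and Lemma~\ref{lem:nearest} for the flats $0$ and $X$, we obtain
\begin{align*}
\bdim R_W&\geq(1+v)^{\dim X}\bdim R_{W_X}+\sum_{Y\not\supseteq X}L_W(Y)\\
&\geq(1+v)^{\dim X}\bdim R_{W_X}+\Eul_W-(1+v)^{\dim X}\Eul_{W_X}.
\end{align*}
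This is the first inequality. The trivial group has excess zero, so taking $X=V$ shows that every finite Coxeter group has nonnegative excess.
\end{proof}

\section{The coincidental types}\label{sec:coincidental}

This section proves Theorem~\ref{thm:hilbert}, first in types $A$ and $B$ and then in rank at most three.

\begin{definition}\label{def:paths}
Consider paths with $r$ steps that start at height $0$ and never go below it, made of up-steps, down-steps, and horizontal steps decorated by $\theta$ or $\xi$. A step ending at height $h$ has weight
\[
\underbrace{[2+(h-1)a]_q}_{\text{up}},\qquad
\underbrace{u\,[1+ha]_q}_{\theta},\qquad
\underbrace{v\,[1+ha]_q}_{\xi},\qquad
\underbrace{uv\,[(h+1)a]_q}_{\text{down}}.
\]
Let $\cM_{r,a}(q;u,v)$ be the sum, over all such paths, of the product of the weights of the steps.
\end{definition}

\begin{example}
We have $\cM_{2,a}=[2]_q[2+a]_q+[2]_q(1+[1+a]_q)(u+v)+(u+v)^2+[2]_q[a]_q\,uv$.
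\end{example}

Part (a) of the next lemma extends both enumerations in \cite{Len24}, by the recurrence used there in type $A$.

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(a)]
\item We have $\cM_{r,a}(1;1,1)=2^r\prod_{i=1}^r(2+(i-1)a)$.
\item We have $\cM_{r,a}(q;u,-q)=(1+u)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $q=u=v=1$, the paths ending at height $h$ have total weight $\binom rh\prod_{i=1}^r(2+(i-1)a)$. This follows by induction on $r$ from
\[(2+(h-1)a)\binom r{h-1}+2(1+ha)\binom rh+(h+1)a\binom r{h+1}=(2+ra)\binom{r+1}h.\]

(b) The steps leaving height $h$ have total weight $[2+ha]_q+(u+v)[1+ha]_q+uv[ha]_q$, which is $1+u$ at $v=-q$.
\end{proof}

\begin{proposition}\label{prop:AB}
Theorem~\ref{thm:hilbert} holds in types $A$ and $B$.
\end{proposition}

We filter by fermionic monomials and find a regular sequence for each one, a strategy used in \cite{RW,Bha,Ercan}. The relations will come from (B5).

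Work in $\Omega_n=\C[x_j,\theta_j,\xi_j : j\leq n]$. Take $a=1$ for $\mathfrak S_n$, where $r=n-1$, and $a=2$ for type $B_n$, where $r=n$. Using $n$ variables for $\mathfrak S_n$ does not change the coinvariant ring. Put $z_j=x_j^a$. For $k\geq0$, we have the invariants
\[p_{k+1}=\sum_jz_j^{k+1},\quad\eta_k=\sum_jz_j^k\theta_j\xi_j,\quad\vartheta_k=\sum_jz_j^kx_j^{a-1}\theta_j,\quad\zeta_k=\sum_jz_j^kx_j^{a-1}\xi_j.\]
Let $\mathfrak E_n$ be the ideal generated by the $\eta_k$, and $\mathfrak J_n$ the ideal generated by the $\eta_k$, $\vartheta_k$, and $\zeta_k$. With $N_j=\theta_j\partial_{\theta_j}+\xi_j\partial_{\xi_j}$, define the following Laurent series in $t^{-1}$:
\[\Gamma(t)=\prod_j(t-z_j)^{1-N_j},\qquad c(t)=\sum_j\frac{x_j^{2a-2}}{t-z_j},\qquad\vartheta(t)=\sum_j\frac{x_j^{a-1}\theta_j}{t-z_j}.\]
The coefficients of $\vartheta(t)$ are the $\vartheta_k$. A \emph{polar coefficient} is the coefficient of a negative power of $t$, and $\res$ denotes the coefficient of $t^{-1}$.

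\begin{lemma}\label{lem:garland}
For $F\in\Omega_n$, the polar coefficients of $\Gamma(t)F$ and of $\vartheta(t)\Gamma(t)F$ lie in $\mathfrak E_n$, and those of $c(t)\Gamma(t)F$ lie in $\mathfrak J_n$.
\end{lemma}

\begin{proof}
Let $e\otimes s^k$, $f\otimes s^k$, and $H\otimes s^k$ act on the graded dual of $\Omega_n$ by the transposes of
\[\eta_k,\qquad\sum_jz_j^k\partial_{\xi_j}\partial_{\theta_j},\qquad\sum_jz_j^k(1-N_j).\]
This is an action of $\mathfrak{sl}_2[s]$. A homogeneous functional $\phi$ vanishing on $\mathfrak E_n$ satisfies the hypotheses of (B5), and the series there is $\phi\circ\Gamma(t)$. This proves the first claim. The second follows from the identity $\vartheta(t)\Gamma(t)=\Gamma(t)\vartheta_0$.

The odd derivation $\delta=\sum_jx_j^{a-1}\partial_{\theta_j}$ sends $\eta_k$ to $\zeta_k$, so $\delta(\mathfrak E_n)\subseteq\mathfrak J_n$. The third claim now follows from the second, because
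\[c(t)\Gamma(t)F=\delta\bigl(\vartheta(t)\Gamma(t)F\bigr)+\vartheta(t)\,\delta\bigl(\Gamma(t)F\bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AB}]
Index the fermionic monomials $m_\pi$ by words $\pi$ of length $n$ in the letters $1<\theta<\xi<\theta\xi$. Compare two words at the last position where they differ. Read $1$ as an up-step, $\theta$ and $\xi$ as horizontal steps, and $\theta\xi$ as a down-step. Let $h_i$ be the height after $i$ steps. Define
\[I_\pi=\Bigl\{g\in\C[\bm x] : g\,m_\pi\in\mathfrak J_n+\sum_{\pi'>\pi}\C[\bm x]m_{\pi'}\Bigr\}.\]
Then $R_W$ has a filtration whose piece indexed by $\pi$ is a quotient of $\C[\bm x]/(I_\pi,p_1,p_2,\ldots)$, placed in the bidegree of $m_\pi$.

The ideal attached to the first $i$ letters of $\pi$ is contained in $I_\pi$. To see this, multiply a relation for the prefix by the monomial of the suffix. A generator of $\mathfrak J_i$ differs from the corresponding generator of $\mathfrak J_n$ by fermionic terms at positions $j>i$. Each such term kills the suffix or raises one of its letters, and so contributes only larger words.

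Let $\Gamma_i(t)=t^{h_i}+\cdots$ be the eigenvalue of $\Gamma(t)$ on the prefix of length $i$, and let $c_i(t)$ be the sum of the first $i$ terms of $c(t)$. By Lemma~\ref{lem:garland}, the polar coefficients of $\Gamma_i$ and $c_i\Gamma_i$ lie in $I_\pi$. Hence $I_\pi$ is the unit ideal if some $h_i<0$. In type $A$, it is also the unit ideal if $h_i=0$ for some $i\geq1$, because then $\res(c_i\Gamma_i)=i$. Discard these words.

Suppose that the $i$-th letter is $\theta$, and let $m$ be the monomial of the first $i-1$ letters. The coefficients of $\vartheta(t)\Gamma_{i-1}m$, formed in $\Omega_i$, lie in $\mathfrak J_i$. By Lemma~\ref{lem:garland}, the first $i-1$ terms of $\vartheta(t)$ contribute polar coefficients in $\mathfrak E_{i-1}\subseteq\mathfrak E_i+\theta_i\xi_i\Omega_i$. The remaining term shows that $x_i^{a-1}\res\bigl(\Gamma_{i-1}/(t-z_i)\bigr)\in I_\pi$. The same holds, by symmetry, if the letter is $\xi$.

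We now select the following elements of $(I_\pi,p_1,p_2,\ldots)$:
\begin{itemize}
\item for each horizontal step $i$, the element $x_i^{a-1}\res\bigl(\Gamma_{i-1}/(t-z_i)\bigr)$, of degree $ah_i+a-1$;
\item for each down-step $i$, the elements $\res\Gamma_i$ and $\res(c_i\Gamma_i)$, of degrees $a(h_i+1)$ and $ah_i+2a-2$;
\item the power sums $p_1,\ldots,p_{h_n}$.
\end{itemize}
There are exactly $n$ of them. We claim that their only common zero is the origin.

At a common zero, we show by induction that $\Gamma_i$ is a polynomial with $x_j^{a-1}\Gamma_i(z_j)=0$ for all $j\leq i$. This is clear after an up-step, and after a horizontal step it is the selected relation. After a down-step, the first relation reads $\Gamma_{i-1}(z_i)=0$. So $\Gamma_i=\Gamma_{i-1}/(t-z_i)$ is a polynomial, and the condition persists for every $j$ with $z_j\neq z_i$. The second relation then reads
\[0=\sum_{j\leq i}x_j^{2a-2}\Gamma_i(z_j)=\#\{j\leq i : z_j=z_i\}\cdot x_i^{2a-2}\Gamma_i(z_i),\]
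which completes the induction. Since $\Gamma_n$ is monic of degree $h_n$, the $z_j$ take at most $h_n$ distinct nonzero values. By the Vandermonde determinant, $p_1=\cdots=p_{h_n}=0$ forces all $z_j$ to vanish.

The selected elements thus form a regular sequence. So the Hilbert series of the piece indexed by $\pi$ is at most the product of the $q$-integers of their degrees. In type $A$, delete the initial up-step and lower all heights by one. In both types we now have a path as in Definition~\ref{def:paths}. A horizontal step at height $h$ contributes $[1+ha]_q$. A down-step ending at height $h$ contributes $[2+ha]_q[(h+1)a]_q$, and we assign the first factor to the most recent up-step ending at height $h+1$. The power sums supply the weights of the remaining up-steps.

Therefore $\Hilb(R_W;q;u,v)\leq\cM_{r,a}$. By Lemma~\ref{lem:paths}(a) the coefficients of $\cM_{r,a}$ sum to $2^r|W|$, and by Theorem~\ref{thm:parabolic} we have $\dim R_W\geq2^r|W|$. So equality holds.
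\end{proof}

The remaining coincidental groups, $I_2(m)$ and $H_3$, are covered by the next result.

\begin{proposition}\label{prop:rank3}
Theorem~\ref{thm:hilbert} holds for $2\leq r\leq3$.
\end{proposition}

\begin{proof}
Let $\Delta=\Hilb(R_W;q;u,v)-\cM_{r,a}$. It is symmetric in $u$ and $v$. Its total degree in them is at most $r$, by (B2) and because no path has more down-steps than up-steps. It vanishes at $v=-q$ by (B4) and Lemma~\ref{lem:paths}(b). Hence
\[\Delta=(q+u)(q+v)\bigl(\beta(q)+\gamma(q)(u+v)\bigr),\]
and it suffices to show that the coefficients of $u^0v^0$ and $u^1v^0$ in $\Delta$ vanish. The first vanishes because both series have $\prod_i[d_i]_q$ as this coefficient.

For the second, let $N$ be the quotient of $\bigoplus_j\C[\bm x]\theta_j$ by $df_1,\ldots,df_r$. It is the cokernel of the Jacobian matrix, whose determinant cuts out the reflecting hyperplanes. So $N$ is Cohen--Macaulay of dimension $r-1$, and by (B3), $f_1,\ldots,f_{r-1}$ is a regular sequence on it. The quotient by this sequence has Hilbert series
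\[\prod_{i<r}[d_i]_q\cdot\sum_{i\leq r}[d_i-1]_q,\]
which is the coefficient of $u^1v^0$ in $\cM_{r,a}$. This quotient surjects onto $(R_W)_{1,0}$, and its dimension is $r|W|/2$ because $\sum_i(d_i-1)=rd_r/2$. Theorem~\ref{thm:parabolic} gives $\dim(R_W)_{1,0}\geq r|W|/2$, so the surjection is an isomorphism.
\end{proof}

\section{Three groups of rank four}\label{sec:rank4}

We now find a nonzero excess in types $D_4$, $F_4$, and $H_4$, and deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:D4}
In type $D_4$, we have $\Exc_W\geq4u^2v^2$.
\end{proposition}

\begin{proof}
The Eulerian numbers of $D_4$ are $1,44,102,44,1$. So $\dim(R_W)_{3,1}\geq44$ by Theorem~\ref{thm:parabolic}, and we must show that $\dim(R_W)_{2,2}\geq106$. Each $s_\lambda(1/u,v)$ is Schur positive in $u,v$, and $s_{(b,2)}(1/u,v)$ contains $s_{(2,2)}(u,v)$ for every $b\geq2$. Hence (B4) gives
\[\dim(R_W)_{2,2}-\dim(R_W)_{3,1}\geq\sum_{b\geq2}m_{(b,2)}.\]
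It suffices to prove that this sum is at least $62$. We compute in $R_W^{(2,0)}$, where $m_\lambda$ is the multiplicity of the $\mathrm{GL}_2$-module $\mathbb S_\lambda$.

Put $p_{ij}=\sum_kx_k^iy_k^j$ and $P=\C[\bm x,\bm y]/(p_{20},p_{11},p_{02})$. As an $\mathrm O_4\times\mathrm{GL}_2$-module,
\[P=\bigoplus_{b\geq c\geq0}[b,c]\otimes\mathbb S_{(b,c)},\]
where $[b,c]$ is irreducible \cite{KV}. The module $[b,0]$ consists of the harmonic polynomials of degree $b$. It has dimension $(b+1)^2$, and a reflection has trace $b+1$ on it. For $c>0$, the module $[b,c]$ has dimension $2(b+c+1)(b-c+1)$. It is the sum of two $\mathrm{SO}_4$-modules that a reflection interchanges, so a reflection has trace $0$.

We next locate the invariants of $P$ of positive degree at most $7$. They are spanned by orbit sums of monomials whose degrees at the four indices are all even or all odd. Those of the first kind are polynomials in the $p_{ij}$ with $i+j$ even. In $P$ they contribute at most one $\mathbb S_{(4)}$ and one $\mathbb S_{(6)}$. Those of the second kind in degree $4$ form one $\mathbb S_{(4)}$, spanned by the orbit sums $\epsilon_{ij}$ of multilinear monomials of degree $(i,j)$ in $(\bm x,\bm y)$. In degree $(4,2)$, the second kind is spanned by the orbit sums $o_1,o_2,o_3$ of
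\[x_1^3x_2y_3y_4,\qquad x_1^2y_1x_2x_3y_4,\qquad x_1y_1^2x_2x_3x_4.\]
These vanish in $P$, since $p_{20}\epsilon_{22}=o_1+o_2$, $p_{11}\epsilon_{31}=o_2+o_3$, and $p_{02}\epsilon_{40}=o_3$. So in degree $6$ the second kind contributes only copies of $\mathbb S_{(3,3)}$.

For $b\leq5$, the partition $(b,2)$ contains neither $(6)$ nor $(3,3)$. Thus only the two copies of $\mathbb S_{(4)}$ give relations of shape $(b,2)$. By the Pieri rule, $m_{(2,2)}=\dim[2,2]=10$ and $m_{(3,2)}=\dim[3,2]=24$. Likewise, $m_{(4,2)}$ and $m_{(5,2)}$ are the dimensions of the cokernels of $W$-equivariant maps
\[[2,0]^{\oplus2}\longrightarrow[4,2],\qquad\bigl([3,0]\oplus[2,1]\bigr)^{\oplus2}\longrightarrow[5,2].\]
The first gives $m_{(4,2)}\geq42-18=24$. In the second, both sides have dimension $64$, so the kernel and cokernel both have dimension $m_{(5,2)}$. A reflection has trace $8$ on the source and $0$ on the target, so $2m_{(5,2)}\geq8$. The sum is therefore at least $10+24+24+4=62$.
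\end{proof}

In type $F_4$, the next result also follows from the computer calculation mentioned in the introduction.

\begin{proposition}\label{prop:FH}
We have $\Exc_W\geq u^3$ in type $F_4$, and $\Exc_W\geq13u^3$ in type $H_4$.
\end{proposition}

\begin{proof}
The coefficient of $u^3$ in $\Eul_W$ is $24+96+96+24=240$ for $F_4$ and $120+720+1200+600=2640$ for $H_4$.

Let $\mathfrak m=(\bm x)$ and $L_{ij}=x_i\partial_j-x_j\partial_i$. Multiplication by $df_1$ maps $\Omega_{3,0}$ onto $\mathfrak m\,\theta_1\theta_2\theta_3\theta_4$. By (B1), it induces a surjection from $(R_W)_{3,0}$ onto $\mathfrak m/\mathfrak a$, where $\mathfrak a$ is generated by the $\mathfrak mf_k$ and the $L_{ij}f_k$. Put
\[K=\C[\bm x]/(f_k,L_{ij}f_k : \text{all }i,j,k).\]
Then $\mathfrak m/\mathfrak a$ surjects onto the part of $K$ of positive degree, and $f_1$ is a nonzero element of the kernel. So $\dim(R_W)_{3,0}\geq\dim K$.

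Identify $V$ with the quaternions. Then $\C[\bm x]/(f_1)=\bigoplus_d\cF_d\otimes\cF_d$, where $\cF_d$ is the space of binary forms of degree $d$. The $L_{ij}$ span the two copies of $\mathfrak{sl}_2$ acting on the two factors. The group $W$ contains all left and right multiplications by the binary tetrahedral group for $F_4$, and by the binary icosahedral group for $H_4$ \cite[Chapter 4]{CS}. The degrees $(d_2,d_3,d_4)$ are $(6,8,12)$ and $(12,20,30)$, respectively. By Klein's description of invariant binary forms \cite[Chapter 4]{Spr77}, these binary groups have one-dimensional spaces of invariants in degrees $d_2$ and $d_3$. Thus $f_k\equiv\varphi_k\otimes\varphi_k'$ modulo $f_1$ for $k=2,3$, with nonzero forms $\varphi_k,\varphi_k'$ of degree $d_k$.

In degree $d<d_4$, only $f_2$ and $f_3$ give further relations. Put $e=d-d_k$, and suppose that $e\geq0$. The relations from $f_k$ lie in
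\[J\otimes\varphi_k'\cF_e+\varphi_k\cF_e\otimes J',\]
where $J$ and $J'$ are the degree $d$ parts of the ideals generated by the partial derivatives of $\varphi_k$ and $\varphi_k'$. Each of $J$ and $J'$ has dimension at most $2(e+2)$, and both summands contain $\varphi_k\cF_e\otimes\varphi_k'\cF_e$. So these relations span a space of dimension at most $\rho(e)=(e+1)(3e+7)$. Setting $\rho(e)=0$ for $e<0$, we get
\begin{equation}\label{eq:first}
\dim K_d\geq(d+1)^2-\rho(d-d_2)-\rho(d-d_3).
\end{equation}
Also, $K_d$ surjects onto the tensor product of the quotients of $\cF_d$ by the ideals $(\varphi_2,\varphi_3)$ and $(\varphi_2',\varphi_3')$. For $d_3\leq d<d_4$, this gives
\begin{equation}\label{eq:second}
\dim K_d\geq(d_2+d_3-1-d)^2.
\end{equation}

For $F_4$, use \eqref{eq:first} for $d\leq8$ and \eqref{eq:second} for $9\leq d\leq11$:
\[\dim K\geq285-(7+20+39)-7+(16+9+4)=241.\]
For $H_4$, use \eqref{eq:first} for $d\leq20$ and \eqref{eq:second} for $21\leq d\leq29$:
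\[\dim K\geq3311-1035-7+384=2653.\]
These exceed $240$ and $2640$ by $1$ and $13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Theorem~\ref{thm:parabolic} at $u=v=1$. Since $R_{W_1\times W_2}=R_{W_1}\otimes R_{W_2}$, both of its sides are multiplicative, so we may assume that $W$ is irreducible. If $W$ is coincidental, equality holds by Theorem~\ref{thm:hilbert} and Lemma~\ref{lem:paths}(a). In types $F_4$ and $H_4$, the inequality is strict by Proposition~\ref{prop:FH}. Otherwise $W$ has type $D_r$ with $r\geq4$ or $E_r$ with $r=6,7,8$, and so has a parabolic subgroup of type $D_4$. Theorem~\ref{thm:parabolic} and Proposition~\ref{prop:D4} then give
\[\Exc_W\geq4u^2v^2(1+v)^{r-4},\]
so that $\dim R_W^{(1,2)}\geq2^r|W|+2^{r-2}$.
\end{proof}

\end{document}
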